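# Exact Solution of Erlang's Loss System with Constant Holding Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the loss system $M/D/N/N$ for every number $N$ of servers, every arrival rate $a$ and every initial state. Its transition probabilities are given by $N\times N$ determinants. Its nonzero eigenvalues are characterized as sums of zeros of the monic polynomials $Q$ of degree $N$, with $Q(0)\neq0$, which divide $u^N(1+u/a)e^u+Q(0)$. The asymptotic variances of the numbers of accepted and lost calls are obtained in closed form. For an overloaded system, $a=\rho N$ with $\rho>1$, we prove that the rate of convergence to equilibrium is asymptotic to $\gamma_*\rho(\rho-1)^{-3}N^{-3/2}$, where $\gamma_*$ is an absolute constant. The proofs use determinantal martingales and a division theorem for entire functions.

*2020 Mathematics Subject Classification:* 60K25; 60J35; 60G44; 82C23

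## 1 Introduction and main results

Loss systems are basic models for resources shared by randomly arriving users. In *Erlang's loss system*, calls arrive at $N$ servers according to a Poisson process of rate $a$. A call which finds an idle server holds it for a time of mean one, and any other call is lost. The stationary probability of loss is *Erlang's function* [7]

$$
B(N,a)=\frac{a^N/N!}{e_N(a)},\qquad e_N(a)=\sum_{k=0}^N\frac{a^k}{k!},
$$

whatever the law of the holding time [23]. Time-dependent quantities do depend on this law [5]. Our aim is to determine them when the holding time is constant.

For exponential holding times the system is a birth-and-death process. Its transition probabilities and spectrum are classical [15, 20], and the variance of its output is known [4]. Its rate of convergence to equilibrium is at least one for all $N$ and $a$ [8, 25].

For constant holding times the state must contain all residual times, and much less is known when $N\ge2$. Burke [3] found the stationary law of the number of calls lost during one holding time. For the variance over long intervals, Srikant and Whitt [24] proposed approximations. Liu and Whitt [16] showed that overloaded many-server queues with constant service times remain nearly periodic for a long time. To our knowledge, the transition probabilities, the spectrum, the asymptotic variance and the order of the relaxation time of the loss system have all remained unknown for general $N$. We obtain these four quantities here.

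Let $N\ge1$, $a>0$, and let every holding time be equal to one. Put

$$
\mathbb S=\{r\in\mathbb R^N: 1\ge r_1\ge\dots\ge r_N\ge0\},\qquad
\mathbb A=\{y\in\mathbb R^N: y_1\ge\dots\ge y_N\ge y_1-1\}.
$$

The state $R(t)\in\mathbb S$ lists the residual holding times, with $0$ for an idle server. It is a right-continuous Markov process, with law $\mathbf P_r$ when $R(0)=r$ and with semigroup $P_t$. Let $A(t)$ and $L(t)$ be the numbers of calls accepted and lost in $(0,t]$. Expressions such as $t+y$, $y\vee t$ and $y\le s$ are read coordinatewise. If $T_n$ is the time of the $n$-th acceptance, we put $Y_0=R(0)$ and $Y_n=T_n+R(T_n)\in\mathbb A$.

All our formulas involve the entire function

$$
w(u)=u^N\Big(1+\frac ua\Big)e^u. \tag{1.1}
$$

For $m\in\mathbb Z$ and $x\in\mathbb R$, define a polynomial in $z$ by

$$
F_m(x;z)=\sum_{0\le k\le x}\frac{z^k}{2\pi i}\oint\frac{e^{ux}}{u^m\,w(u)^k}\,du,
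$$

where the contour encloses $0$ and $-a$. We write $[z^n]$ for the coefficient of $z^n$. The transition probabilities are as follows.

**Theorem 1.1.** *For $r\in\mathbb S$, $s\in\mathbb A$ and $n\ge0$,*

$$
\mathbf P_r(Y_n\le s)=H_n(s|r):=(-1)^{n(N-1)}[z^n]\det_{1\le i,j\le N}\big[F_{j-i-n+1}(s_j-r_i;z)\big]. \tag{1.2}
$$

*For $t\ge0$ and $s\in\mathbb S$, with $s^+=(1,s_1,\dots,s_{N-1})$,*

$$
\mathbf P_r\big(A(t)=n,\ R(t)\le s\big)=H_n(t+s|r)-H_{n+1}(t+s^+|r). \tag{1.3}
$$

For example, let $s$ consist of $k$ ones followed by zeros. Summing (1.3) over $n\le N(t+1)$ gives the probability that at most $k$ servers are busy at time $t$.

We call $p\in\mathbb C$ an *eigenvalue* if $P_t\psi=e^{pt}\psi$ for all $t\ge0$, with some bounded measurable $\psi\ne0$. Let $\pi$ be the stationary law. The *relaxation rate* is

$$
\gamma(N,a)=-\lim_{t\to\infty}\frac1t\log\sup_{r\in\mathbb S}\|P_t(r,\cdot)-\pi\|_{\rm TV}.
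$$

**Theorem 1.2.** *A number $p\neq0$ is an eigenvalue if and only if it is the sum of the zeros of a monic polynomial $Q$ of degree $N$ such that*

$$
Q(0)\ne0\qquad\text{and}\qquad \frac{w(u)+Q(0)}{Q(u)}\ \text{ is entire}. \tag{1.4}
$$

*Moreover, $\gamma(N,a)$ is the infimum of $-\operatorname{Re}p$ over the nonzero eigenvalues.*

Next we consider fluctuations. Put $c_{m,k}=[v^k]\,e^{mv}(1-v/a)^{-m}$, and define $\Lambda(\vartheta)$ near $\vartheta=0$ by eliminating $y$ from

$$
\vartheta=-\sum_{m\ge1}c_{m,mN}\frac{y^m}{m},\qquad \Lambda=-\sum_{m\ge1}c_{m,mN-1}\frac{y^m}{m}. \tag{1.5}
$$

**Theorem 1.3.** *For small real $\vartheta$, we have $\mathbf E_r[e^{\vartheta A(t)}]=e^{t\Lambda(\vartheta)}(1+O(\vartheta))$, uniformly in $t\ge0$ and $r\in\mathbb S$. Put $B=B(N,a)$ and $\lambda=a(1-B)$. As $t\to\infty$, the variables $(A(t)-\lambda t)/\sqrt t$ and $(L(t)-aBt)/\sqrt t$ converge, in law and with all moments, to centered normal variables with variances*

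$$
v_A=a\,\frac{e_{2N}(2a)}{e_N(a)^2}\Big[1-B\big\{2N+1-2a\big(1-B(2N,2a)\big)\big\}\Big], \tag{1.6}
$$

$$
v_L=v_A+a-2\lambda+2aB(N-\lambda). \tag{1.7}
$$

Thus the variances are determined by Erlang's formulas for the given system and for a system twice as large. At the critical load $a=N$, (1.6) gives $v_A/N\to2-4\sqrt2/\pi=0.199\ldots$ as $N\to\infty$.

Finally we consider overloaded systems. For $0<\operatorname{Im}\sigma<2\pi$, and by continuity for $\operatorname{Im}\sigma=0$, put

$$
\chi(\sigma)=-\frac{\operatorname{Li}_{5/2}(e^\sigma)}{\sqrt{2\pi}},\qquad \kappa_k=\sqrt{-2(\sigma+2\pi ik)},\qquad
\chi_{I,J}=\chi+\frac13\sum_{k\in I}\kappa_k^3+\frac13\sum_{k\in J}\kappa_k^3 .
$$

Here principal branches are used, and $I,J\subset\mathbb Z$ are finite sets with $|I|=|J|\ge1$. Define

$$
\gamma_*=\inf\big\{-\operatorname{Re}\chi_{I,J}(\sigma):\ \chi_{I,J}'(\sigma)=0,\ 0\le\operatorname{Im}\sigma\le\pi\big\}, \tag{1.8}
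$$

where the infimum is over $I$, $J$ and $\sigma$.

**Theorem 1.4.** *We have $0<\gamma_*<\infty$, and for every $\rho>1$,*

$$
\lim_{N\to\infty}N^{3/2}\,\gamma(N,\rho N)=\gamma_*\,\frac{\rho}{(\rho-1)^3}.
$$

Hence replacing exponential holding times by constant ones preserves the stationary loss probability, but changes the relaxation time from at most one to the order $N^{3/2}$.

The exponent $3/2$ is that of the totally asymmetric simple exclusion process (TASEP) on a ring, and our formulas have counterparts there.

- The determinant (1.2) is of the type found by Schütz [22] and Warren [26], with periodic versions due to Priezzhev [18] and to Baik and Liu [1].
- The parametrization (1.5) is of the type found by Derrida and Lebowitz [6].
- The functions $\chi_{I,J}$ occur in the Bethe ansatz calculations of Gwa and Spohn [10] and Prolhac [19]. Schmid and Sly [21] proved by probabilistic methods that the mixing time of TASEP on a ring has exponent $3/2$.

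Two points require further arguments. First, our state space is a continuum, so finite-dimensional completeness results for the Bethe ansatz, such as [2], do not apply. Second, Theorem 1.4 needs a bound for all solutions of (1.4), including those far from the stationary one.

Section 2 constructs the martingales and determinants used throughout. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5. Section 6 treats the overloaded system, and Section 7 lists open problems. The bounds on $\gamma_*$ are proved in Appendix A.

## 2 Martingales and sums of determinants

### 2.1 The generator

On $C^1(\mathbb S)$ the generator of $R(t)$ is

$$
\mathcal Lf(r)=-\sum_{i:\,r_i>0}\partial_if(r)+a\mathbf 1(r_N=0)\{f(r^+)-f(r)\}.
$$

Write $D=-d/dy$, $D_i=-\partial_i$ and $\tau y=(y_N+1,y_1,\dots,y_{N-1})$. We call a smooth function $K$ on $\mathbb R^N$ *admissible* if $\partial_iK=0$ on $\{y_i=y_{i+1}\}$ for every $i<N$. For admissible $K$ and $y=t+r$,

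$$
(\partial_t+\mathcal L)K(t+r)=a\mathbf 1(r_N=0)\big\{K(\tau y)-(1+D_N/a)K(y)\big\}. \tag{2.1}
$$

Indeed, the derivatives in the busy coordinates cancel, and admissibility removes those in all idle coordinates except the last.

### 2.2 Determinantal martingales

Let $W=w(D)$, that is, $(Wf)(y)=\big(D^N(1+D/a)f\big)(y-1)$. For smooth $f=(f_1,\dots,f_N)$, put

$$
\Delta[f](y)=\det_{1\le i,j\le N}\big[(D^{i-1}f_j)(y_i)\big].
$$

This function is admissible, because applying $D_i$ makes rows $i$ and $i+1$ equal on $\{y_i=y_{i+1}\}$. Moving the last row to the top, we also obtain

$$
(1+D_N/a)\Delta[Df](y)=(-1)^{N-1}\det\begin{bmatrix}(Wf_j)(y_N+1)\\ (Df_j)(y_1)\\ \vdots\\ (D^{N-1}f_j)(y_{N-1})\end{bmatrix}_{1\le j\le N}. \tag{2.2}
$$

The next lemma gives martingales which are determinants of functions of one variable. For noncolliding diffusions, such determinantal martingales were studied by Katori [12, 13].

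**Lemma 2.1.** *Let $z\ne0$, and let $Q$ be a monic polynomial of degree $N$ dividing $w-z$. Let $p$ be the sum of its zeros and put $x=-z/Q(0)$. Let $f_1,\dots,f_N$ solve $Q(D)f_j=0$ with $(D^{i-1}f_j)(0)=\delta_{ij}$, and put $\psi=\Delta[f]$. Then $\psi(0)=1$, and*

$$
x^{A(t)}e^{-pt}\psi(R(t)),\qquad t\ge0,
$$

*is a martingale.*

*Proof.* On $\ker Q(D)$ we have $W=z$, and $D$ has trace $p$ and determinant $(-1)^NQ(0)$. Hence $\psi(t+r)=e^{-pt}\psi(r)$ and $\Delta[Df]=(-1)^NQ(0)\psi$. Now (2.2) reads $(1+D_N/a)\psi=x\,\psi\circ\tau$.

The factor $x^{A(t)}$ multiplies the term $K(\tau y)$ in (2.1) by $x$. Therefore $x^{A(t)}\psi(t+R(t))$ has no drift. It is bounded on bounded time intervals, since $A(t)\le N(t+1)$. ∎

### 2.3 Periodized determinants

Let $\mathcal G$ be the space of smooth functions on $\mathbb R$ which vanish for all large $y$. The operators $D$ and $W$ are commuting bijections of $\mathcal G$, and $W^{-k}$ moves the right end of the support by $-k$. For $g\in\mathcal G^N$ and $n\ge0$, define

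$$
K_n(y)=(-1)^{n(N-1)}\sum_{\substack{k\in\mathbb Z^N\\ k_1+\dots+k_N=n}}\ \det_{1\le i,j\le N}\big[(D^{n+i-1}W^{-k_j}g_j)(y_i)\big]. \tag{2.3}
$$

For $y$ in a compact set, the $k_j$ in a nonzero term are bounded above. Since their sum is fixed, (2.3) is locally a finite sum. It vanishes when all $y_i$ are large, because some $k_j$ is nonnegative.

**Lemma 2.2.** *The functions $K_n$ are admissible, and $(1+D_N/a)K_n=K_{n-1}\circ\tau$ for $n\ge1$.*

*Proof.* Each term of (2.3) is of the form $\Delta[\,\cdot\,]$, hence admissible. Apply (2.2) with $f_j=D^{n-1}W^{-k_j}g_j$ and expand along the first row. In the term which uses column $j$, replace $k_j$ by $k_j+1$. The result is the expansion of $K_{n-1}(\tau y)$ along its first row. ∎

We call $\varphi_1,\dots,\varphi_N\in C_c^\infty(\mathbb R)$ *ordered* if their supports lie in one interval $[c,c']$ with $c'-c<1$, and $\operatorname{supp}\varphi_{j}$ lies strictly to the right of $\operatorname{supp}\varphi_{j+1}$ for each $j<N$.

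**Lemma 2.3.** *Let $\varphi_1,\dots,\varphi_N$ be ordered, let $e\in\{0,1\}$, and put $g_j=D^{e-j}\varphi_j$. Then*

$$
K_0(y)=\prod_{j=1}^N(D^{e-1}\varphi_j)(y_j),\qquad y\in\mathbb A.
$$

*Proof.* If $k\ne0$, then $k_j\ge1$ and $k_l\le-1$ for some $j,l$. The functions in column $j$ vanish to the right of $c'-1$. Those in column $l$ involve only derivatives of a translate of $\varphi_l$, and vanish to the left of $c+1$. A nonzero determinant would therefore require $y_1-y_N>1$, which is impossible in $\mathbb A$.

Let $k=0$. Consider a permutation other than the identity, and let $i$ be the smallest index that it moves. It pairs column $i$ with a row $i'>i$, and row $i$ with a column $j'>i$. If the entry $(i',i)$ is nonzero, then $y_{i'}\in\operatorname{supp}\varphi_i$. In that case $y_i\ge y_{i'}$ lies to the right of $\operatorname{supp}\varphi_{j'}$, so the entry $(i,j')$ is zero. Only the diagonal term remains. ∎

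### 2.4 Sums over roots

**Lemma 2.4.** *Let $z\neq0$. Take a simple closed contour with $0$ inside and $-a$ outside, on which $z/w\notin[1,\infty)$. Then $w=z$ has exactly $N$ roots $u_j$ inside, and for $f$ analytic on and inside the contour,*

$$
\sum_{j}f(u_j)-Nf(0)=-\frac1{2\pi i}\oint f'(u)\log\Big(1-\frac z{w(u)}\Big)du,
$$

$$
\frac{-z}{\prod_j(-u_j)}=\exp\left\{\frac1{2\pi i}\oint\log\Big(1-\frac z{w(u)}\Big)\frac{du}u\right\}.
$$

*Proof.* The number of roots and the first formula follow from the argument principle and integration by parts. For the second, write $1-z/w=h(u)\prod_j(1-u_j/u)$. The function $h$ is analytic and zero-free inside, and $h(0)$ is the left-hand side. Each $\log(1-u_j/u)$ is analytic outside and vanishes at infinity, so it contributes nothing. ∎

## 3 Proof of Theorem 1.1

Given $Y_n=y$, the variable $T_{n+1}-y_N$ is exponential with rate $a$, and $Y_{n+1}=\tau(y\vee T_{n+1})$. Fix $y\in\mathbb A$ and $n\ge1$, and put $h(t)=K_n(y\vee t)$ for $t\ge y_N$. By Lemma 2.2,

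$$
ah(t)-h'(t)=aK_{n-1}(\tau(y\vee t)).
$$

Since $h(t)=0$ for large $t$, integration gives

$$
K_n(y)=\int_{y_N}^\infty ae^{-a(t-y_N)}K_{n-1}(\tau(y\vee t))\,dt .
$$

By induction, $K_n(r)=\mathbf E_r[K_0(Y_n)]$. Choose ordered probability densities $\varphi_j$ and put $g_j=D^{-j}\varphi_j$. Lemma 2.3 yields

$$
K_n(r)=\int\mathbf P_r(Y_n\le s')\prod_j\varphi_j(s_j')\,ds'. \tag{3.1}
$$

Let $s$ be an interior point of $\mathbb A$ with $s_j-r_i\notin\mathbb Z$ for all $i,j$. Let each $\varphi_j$ concentrate at $s_j$ from the right. The right-hand side of (3.1) tends to $\mathbf P_r(Y_n\le s)$.

The operator $D^{-m}(1+D/a)^{-k}$ has the form $\varphi\mapsto\int\varphi(\cdot+x)f(x)\,dx$, where $f$ is the distribution on $[0,\infty)$ with Laplace transform $u^{-m}(1+u/a)^{-k}$. For $x>0$, $f(x)$ is the sum of the residues of $e^{ux}u^{-m}(1+u/a)^{-k}$. Hence

$$
(D^{n+i-1-j}W^{-k}\varphi_j)(r_i)\longrightarrow[z^k]F_{j-i-n+1}(s_j-r_i;z)
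$$

for $k\ge0$. For $k<0$ the limit is zero, since the Laplace transform is then a polynomial. This proves (1.2) for such $s$. Both sides are right-continuous in $s$, and every point of $\mathbb A$ is a limit from above of such points. So (1.2) holds on $\mathbb A$.

On $\{A(t)=n\}$ we have $t+R(t)=Y_n\vee t$. The event in (1.3) is therefore $\{Y_n\le t+s,\ T_{n+1}>t\}$. Since

$$
\{Y_n\le t+s,\ T_{n+1}\le t\}=\{Y_{n+1}\le t+s^+\},
$$

formula (1.3) follows. ∎

## 4 Proof of Theorem 1.2

The main step is the following statement on eigenmeasures.

**Lemma 4.1.** *Let $p\ne0$, and let $\mu\neq0$ be a complex measure on $\mathbb S$ with $\mu P_t=e^{pt}\mu$ for all $t\geq0$. Then $p$ is the sum of the zeros of a monic polynomial $Q$ of degree $N$ satisfying (1.4).*

We unfold $\mu$ to a distribution on $\mathbb R^N$, in the spirit of the reflection method of Gutkin and Sutherland [9]. The distribution solves a system of convolution equations, to which we apply a division theorem.

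Put $\omega(u)=(2+|u|)e^{|\operatorname{Re}u|}$ for $u\in\mathbb C^N$, and let $\mathcal A$ be the algebra of entire functions bounded by a power of $\omega$. By the Paley–Wiener–Schwartz theorem, $h\in\mathcal A$ if and only if $h(D_1,\dots,D_N)$ is convolution with a compactly supported distribution.

**Division theorem** (Hörmander [11], Kelleher and Taylor [14]). *If $h,\Xi_0,\dots,\Xi_m\in\mathcal A$ and $|h|\le\omega^C\sum_j|\Xi_j|$ for some $C$, then a power of $h$ belongs to the ideal of $\mathcal A$ generated by the $\Xi_j$.*

For $0\le k\le N$, let $\mathbb S_k$ be the set of states with $1>r_1>\dots>r_k>0$ and all other coordinates zero. The calls present at time $1$ are Poisson arrivals from $(0,1]$. Hence

$$
P_1(r,\cdot)\le\bar\pi:=\sum_{k=0}^Na^k\,\mathrm{Leb}_{\mathbb S_k},\qquad r\in\mathbb S, \tag{4.1}
$$

where $\mathrm{Leb}_{\mathbb S_0}$ is the unit mass at the empty state.

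*Proof of Lemma 4.1.* By (4.1), $\mu$ is carried by $\bigcup_k\mathbb S_k$. Differentiation at $t=0$ gives

$$
\int(\mathcal L-p)f\,d\mu=0,\qquad f\in C^1(\mathbb S). \tag{4.2}
$$

*Step 1: the convolution equations.* Let $K_n^\varphi$ denote (2.3) with $g_j=D^{1-j}\varphi_j$, for arbitrary $\varphi_j\in C_c^\infty(\mathbb R)$. Expanding the determinants, we extend this definition from products $\varphi_1\otimes\dots\otimes\varphi_N$ to all $\varphi\in C_c^\infty(\mathbb R^N)$.

For $0\le n<N$, the restriction of $K_n^\varphi$ to $\mathbb A$ has compact support, controlled by that of $\varphi$. Indeed, each term has a column with $k_j<0$, or with $k_j=0$ and $j\le n+1$. That column involves only derivatives and translations to the right, so it vanishes far to the left.

Let $W_j=w(D_j)$ and $E=\prod_j(1+D_j/a)e^{D_j}$. Shifting $k$ in (2.3) gives

$$
K_1^{W_j\varphi}=(-1)^{N-1}K_0^{D_1\cdots D_N\varphi},\qquad K_N^{E\varphi}=K_0^\varphi. \tag{4.3}
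$$

Whenever $K_n^\varphi$ has compact support in $\mathbb A$, put

$$
\ell_n(\varphi)=\int_{\mathbb R}e^{pt}\int_{\{r_N=0\}}K_n^\varphi(\tau(t+r))\,\mu(dr)\,dt .
$$

Integrate (2.1) with $K=K_n^\varphi$ against $e^{pt}dt\,\mu(dr)$. The left-hand side gives zero by (4.2). Lemma 2.2 then shows that $\ell_n(\varphi)=\ell_{n-1}(\varphi)$ whenever both are defined.

Combining this with (4.3), we find that the distribution $\ell=\ell_0$ satisfies $\ell\circ\Xi_j(D)=0$ for $1\le j\le N+1$, where

$$
\Xi_j(u)=w(u_j)+\prod_l(-u_l)\quad(1\le j\le N),\qquad \Xi_{N+1}(u)=\prod_l\Big(1+\frac{u_l}a\Big)e^{u_l}-1.
$$

Integration by parts in $t$ gives the same relation for $\Xi_0(u)=\sum_lu_l-p$. Thus the reflected distribution $\Phi(y)=\ell(-y)$ solves

$$
\Xi_j(D)\Phi=0,\qquad 0\le j\le N+1. \tag{4.4}
$$

Since (2.3) is alternating in $g_1,\dots,g_N$, the distribution $\prod_jD_j^{j-1}\Phi$ is antisymmetric.

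*Step 2: $\Phi\ne0$.* Suppose that $\ell=0$. The map $(t,r)\mapsto\tau(t+r)$ is injective on $\{r_N=0\}$, and it sends $\mathbb R\times\mathbb S_{N-1}$ onto the interior of $\mathbb A$. By Lemma 2.3 with $e=1$, $\mu$ vanishes on $\mathbb S_{N-1}$.

For $h\in C_c^\infty(\mathbb S_N)$, insert $f(r)=\int_0^\infty e^{-pt}h(r-t)\,dt$ into (4.2). We have $(\mathcal L-p)f=-h$ on $\mathbb S_N$, and $(\mathcal L-p)f=0$ on $\mathbb S_k$ for $k\le N-2$. So $\mu$ vanishes on $\mathbb S_N$.

Now suppose that $\mu$ vanishes on $\mathbb S_k,\dots,\mathbb S_N$, where $k\ge1$. Take $f=r_1h(r_2,\dots,r_k)$ with $h\in C_c^\infty(\mathbb S_{k-1})$. On $\mathbb S_0\cup\dots\cup\mathbb S_{k-1}$ we have $(\mathcal L-p)f=ah(r_1,\dots,r_{k-1})$, so $\mu$ vanishes on $\mathbb S_{k-1}$. By induction $\mu=0$, a contradiction.

*Step 3: a bound at infinity.* We claim that $\sum_j|\Xi_j|\ge\omega^{-C}$ outside a compact set, for some $C$. Otherwise there is a sequence $u\to\infty$ along which the $\Xi_j$ are eventually smaller than every fixed negative power of $\omega$. We may assume that each coordinate converges in the Riemann sphere, and that $u_1\to\infty$.

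Put $z=-\prod_l(-u_l)$. Since $|w(u_1)|\ge1/\omega$, we have $|z|\ge1/(2\omega)$, and hence $w(u_j)/z\to1$ for every $j$. From $\Xi_0,\Xi_{N+1}\to0$ we get $\prod_l(1+u_l/a)\to e^{-p}$. So some coordinate tends to $-a$, which forces $z\to0$.

A coordinate tending to $0$ satisfies $|u_l|\sim|z|^{1/N}$. There are at most $N-1$ such coordinates, and the others stay away from $0$. Thus $|z|=\prod_l|u_l|\ge\delta|z|^{(N-1)/N}$ for some $\delta>0$. This contradicts $z\to0$.

*Step 4: conclusion.* By Step 3, the common zeros of the $\Xi_j$ form a compact analytic set, hence a finite set. No coordinate of a common zero is $0$. Otherwise all $w(u_j)$ would vanish, $\Xi_{N+1}=0$ would force $u=0$, and then $p=0$.

Choose a polynomial $q$ with $q(0)\ne0$ which vanishes at every coordinate of every common zero. By the local analytic Nullstellensatz and Step 3, a power of $q(u_j)$ satisfies the hypothesis of the division theorem. So there is an $m$ such that $q(D_j)^m$ annihilates every solution of (4.4), for each $j$. The solutions therefore form a finite-dimensional space of exponential polynomials, on which every $D_j$ is invertible.

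In particular, $\prod_jD_j^{j-1}\Phi$ is a nonzero antisymmetric solution. The symmetric polynomials in $D_1,\dots,D_N$ commute and preserve the space of antisymmetric solutions, so they have a common eigenvector $\Psi$ in it. Define $Q$ by

$$
\prod_l(v-D_l)\Psi=Q(v)\Psi .
$$

Then $Q(0)\ne0$, the zeros of $Q$ have sum $p$, and $Q(D_j)\Psi=0$ for every $j$. By antisymmetry, $\Psi$ is a multiple of $\det[f_j(y_i)]$, where the $f_j$ form a basis of $\ker Q(D)$.

The equation $\Xi_1(D)\Psi=0$ reads $(W_1+Q(0))\Psi=0$. The cofactors of the first row are linearly independent, so $w(D)+Q(0)$ vanishes on $\ker Q(D)$. This is (1.4). ∎

*Proof of Theorem 1.2.* If $Q$ satisfies (1.4), then Lemma 2.1 applies with $z=-Q(0)$ and $x=1$, and gives an eigenfunction.

For the converse, let $P_t$ act on complex measures. By (4.1), $P_1$ maps the unit ball into a weakly compact subset of $L^1(\bar\pi)$. By the Dunford–Pettis theorem, a weakly compact operator on $L^1$ sends weakly compact sets to compact sets. Hence $P_2$ is compact.

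Each generalized eigenspace of $P_2$ for a nonzero eigenvalue is finite-dimensional and invariant under $P_t$. On it $P_t=e^{tZ}$ for a matrix $Z$, because $\mu P_t\to\mu$ weakly as $t\downarrow0$. An eigenfunction with eigenvalue $p$ defines a nonzero functional on the generalized eigenspace for $e^{2p}$. So $p$ is an eigenvalue of $Z$, and Lemma 4.1 applies.

Finally, $e^{-2\gamma(N,a)}$ is the spectral radius of $P_2$ on the measures of total mass zero. It is less than one, since $P_1(r,\{0\})\ge e^{-a}$ for all $r$. If it is nonzero, the preceding argument shows that it equals $|e^{2p}|$ for an eigenmeasure with $p\ne0$. This $p$ is an eigenvalue by Lemmas 4.1 and 2.1. Conversely, an eigenfunction with $p\ne0$ has $\pi$-mean zero, and so $\gamma(N,a)\le-\operatorname{Re}p$. ∎

## 5 Proof of Theorem 1.3

For small $z$, let $Q$ be the monic polynomial whose zeros are the $N$ roots of $w=z$ near $0$. Its coefficients are analytic in $(z,a)$. Apply Lemma 2.4 on a small circle and expand the logarithm. For the quantities $x$ and $p$ of Lemma 2.1, we find that $\log x$ and $p$ are the two series in (1.5), with $y=(-1)^Nz$. Since $c_{1,N}\ne0$, every small real $\vartheta$ equals $\log x$ for a unique small real $z$.

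At $z=0$ we have $f_j(y)=(-y)^{j-1}/(j-1)!$, and hence $\psi\equiv1$. Thus $\psi=1+O(\vartheta)$ on $\mathbb S$, and Lemma 2.1 gives

$$
\mathbf E_r[e^{\vartheta A(t)}]=e^{t\Lambda(\vartheta;a)}(1+O(\vartheta)),
$$

uniformly in $t$ and $r$, and locally uniformly in $a$. By (1.5),

$$
\Lambda'(0)=\frac{c_{1,N-1}}{c_{1,N}}=\lambda,\qquad \Lambda''(0)=\frac{\lambda c_{2,2N}-c_{2,2N-1}}{c_{1,N}^2}.
$$

We have $c_{1,k}=a^{-k}e_k(a)$ and $c_{2,k}=a^{-k}\sum_{j=0}^{k}(k+1-j)(2a)^j/j!$. With $\iota=2N-2a(1-B(2N,2a))$, this gives

$$
c_{2,2N}=a^{-2N}e_{2N}(2a)(\iota+1),\qquad c_{2,2N-1}=a^{1-2N}e_{2N}(2a)\,\iota .
$$

So $\Lambda''(0)$ is (1.6).

The sum $A+L$ is the Poisson arrival process. Changing its rate from $a$ to $ae^\vartheta$, we obtain

$$
\mathbf E_r[e^{\vartheta L(t)}]=\exp\big\{t\big[a(e^\vartheta-1)+\Lambda(-\vartheta;ae^\vartheta)\big]\big\}(1+O(\vartheta)).
$$

At $\vartheta=0$, the bracket has first derivative $aB$ and second derivative $a+v_A-2a\,\partial_a\lambda$. Since $a\,\partial_a\lambda=\lambda-aB(N-\lambda)$, the latter is (1.7).

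Now put $\vartheta=\xi/\sqrt t$ in both formulas. The moment generating functions of the normalized variables converge to Gaussian ones for every real $\xi$, which proves the theorem. ∎

## 6 Relaxation to equilibrium in the overloaded system

In this section $a=\rho N$ with $\rho>1$ fixed, and $N$ is large. We put $\eta=\rho/(\rho-1)^3$. The positive constants $C$ and $\delta$ depend only on $\rho$.

### 6.1 The $N$ smallest roots

We have

$$
\frac{w'(u)}{w(u)}=\frac Nu+\frac1{u+a}+1=\frac{(u+b)(u+b')}{u(u+a)},
$$

where $0<b<N<a<b'$, $b=N+O(1)$ and $b'=a+O(1)$. With principal logarithms, put

$$
\Omega(u)=N\log\frac{-u}b+\log\frac{u+a}{a-b}+u+b,\qquad\text{so that}\qquad w(u)=w(-b)e^{\Omega(u)}.
$$

In the upper half-plane $\operatorname{Im}\Omega'<0$, so $\Omega$ is injective there. Its boundary values show that the image is $\{\operatorname{Im}\Omega>-N\pi\}$ with two slits removed, namely $(-\infty,0]$ and $i\pi+(-\infty,\operatorname{Re}\Omega(-b')]$. Here

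$$
\operatorname{Re}\Omega(-b')=N(\log\rho+1-\rho)+O(\log N)<0.
$$

Let $u(s)=\Omega^{-1}(s)$ for $s>0$. This curve starts at $-b$. Put

$$
\theta(s)=\pi-\arg u(s),\qquad \beta(s)=\arg(u(s)+a),\qquad M(u)=\frac{aN-|u|^2}{|u+a|^2+a}.
$$

From $N=b+b/(a-b)$ we get $M_0:=M(-b)=b/(a-b)$. The identities

$$
\operatorname{Im}(u\Omega')=\Big(1+\frac a{|u+a|^2}\Big)\operatorname{Im}u,\qquad \operatorname{Im}((u+a)\Omega')=\Big(1-\frac{aN}{|u|^2}\Big)\operatorname{Im}u
$$

have the following two consequences.

**(i)** On a curve $\operatorname{Re}\Omega=\nu>0$, the modulus $|u|$ increases with $\operatorname{Im}\Omega$, and $d\log|u+a|=-M\,d\log|u|$.

**(ii)** On the curve $u(s)$, the angle $\theta$ increases, and $d\beta=M\,d\theta$.

The curve $u(s)$ and its mirror image bound a domain $\mathcal D\supset(-b,\infty)$, whose upper half is $\{\operatorname{Im}\Omega<0\}$. It lies in the strip $|\operatorname{Im}u|<N\pi$ and is unbounded only to the right.

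Write $z=w(-b)e^\sigma$ and $\nu=\operatorname{Re}\sigma$. For a collection $U$ of $N$ roots of $w=z$, each taken at most as often as its multiplicity, put $x(U)=-z/\prod_{u\in U}(-u)$.

Let $0<\operatorname{Im}\sigma<2\pi$. Apply Lemma 2.4 to $\partial\mathcal D$, closed by a vertical segment which we move to $+\infty$. The domain $\mathcal D$ contains exactly $N$ roots, which form a set $U_0$, and

$$
x(U_0)=e^X,\qquad X=\frac1\pi\int_0^\infty\log(1-e^{\sigma-s})\,d\theta(s), \tag{6.1}
$$

$$
G:=\sum_{u\in U_0}\log\Big(1+\frac ua\Big)=\frac1\pi\int_0^\infty\log(1-e^{\sigma-s})\,d\beta(s). \tag{6.2}
$$

For real $\sigma$ we take limits from above.

The set $U_0$ consists of $N$ roots of smallest modulus. For $\nu>0$ this follows from (i), and the circle $|u|=|u(\nu)|$ separates $U_0$ from the other roots. For $\nu<0$, note that on a circle $|u|=r<a$ the minimum of $|w|$ is attained at $-r$. By Rouché's theorem and continuity from $z=0$, the set $U_0$ then consists of the roots in $|u|<b$. The case $\nu=0$ follows by continuity.

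By Theorem 1.2, every nonzero eigenvalue has the form $p=\sum_{u\in U}u$ with $x(U)=1$. After complex conjugation we may assume that $0\le\operatorname{Im}\sigma\le\pi$. Multiplying the equations $w(u)=z$ over $U$, and using (6.1), we obtain

$$
-\operatorname{Re}p=\sum_{u\in U}\log\Big|1+\frac ua\Big|,\qquad \sum_{u\in U}\log|u|-\sum_{u\in U_0}\log|u|=\operatorname{Re}X. \tag{6.3}
$$

### 6.2 Estimates along the boundary

Fix $T=T(\rho)$ so large that $\operatorname{Re}\Omega(u)\ge TN$ implies $|u|\ge3a$.

**Lemma 6.1.** (a) *For $0<s\le TN$, we have $\theta(s)\ge\delta\sqrt{s/N}$ and*

$$
\theta'(s)=\frac{1+O((1+s)/N)}{\sqrt{2Ns}},\qquad M(u(s))=M_0-\frac{2\eta s}N\Big(1+O\Big(\frac{1+s}N\Big)\Big).
$$

*For $s\ge TN$, we have $\theta'(s)\le C/N$ and $|M(u(s))|\le C$.*

(b) *For $0<\nu\le TN$, there is a number $m(\nu)=M_0+O(\nu/N)$ such that $M\le m(\nu)$ on the curve $\operatorname{Re}\Omega=\nu$, and*

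$$
\frac{\beta(s)}{\theta(s)}-m(\nu)\ge\frac{\delta\nu}N,\qquad 0<s\le\nu. \tag{6.4}
$$

*Proof.* (a) Put $\varepsilon=1/N$, $t=s/N$ and $u=-Nre^{-i\theta}$. The equation $\operatorname{Im}\Omega=0$ becomes

$$
r\,\frac{\sin\theta}\theta+\varepsilon\,\frac{\arg(\rho-re^{-i\theta})}\theta=1 .
$$

It is analytic in $(r,\theta^2,\varepsilon)$. At $\varepsilon=0$ it gives

$$
r=\frac\theta{\sin\theta},\qquad t=1-\theta\cot\theta+\log\frac\theta{\sin\theta}=\frac{\theta^2}2+\cdots . \tag{6.5}
$$

This series in $\theta^2$ has positive coefficients, and $t\to\infty$ as $\theta\to\pi$. By the implicit function theorem, $r$, $\theta^2$, $\beta/\theta$ and $M$ are analytic functions of $(t,\varepsilon)$ near $[0,T]\times\{0\}$. At $\varepsilon=0$,

$$
M=\frac{\rho-r^2}{|\rho-re^{-i\theta}|^2}=\frac1{\rho-1}-\eta\theta^2+O(\theta^4).
$$

The assertions for $s\le TN$ follow. For $s\ge TN$, use $|u|\ge3a$ and $\theta'\le1/|u\Omega'|$.

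(b) Put $S=|u|^2$ and $V=|u+a|^2$. Up to an additive constant,

$$
2\operatorname{Re}\Omega=N\log S+\log V+(V-S)/a,
$$

which is a concave function of $(S,V)\in(0,\infty)^2$. For $0<m\le M_0$, consider the point

$$
S_m=\frac{am(N-m)}{1+m},\qquad V_m=\frac{S_m}{m^2}.
$$

It lies on the line $S+mV=a(N-m)$, and the gradient there is a positive multiple of $(1,m)$. Let $\hat\nu(m)$ be the value of the expression for $\operatorname{Re}\Omega$ at this point. By concavity, $\operatorname{Re}\Omega(u)=\hat\nu(m)$ implies $S+mV\ge a(N-m)$, that is, $M(u)\le m$.

For $m=M_0$ the point is $(b^2,(a-b)^2)$, so $\hat\nu(M_0)=0$. The function $\hat\nu(m)/N$ is analytic in $(m,\varepsilon)$. At $\varepsilon=0$ it equals $\frac12f(1/m)$, where

$$
f(d)=\int_{\rho-1}^d\frac{v\,dv}{1+v}.
$$

Let $m(\nu)$ be the inverse of $\hat\nu$. It is decreasing and analytic in $(\nu/N,\varepsilon)$ near $[0,T]\times\{0\}$. Together with (a) and (ii), this gives

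$$
m(\nu)=M_0-\frac{2\eta\nu}N\Big(1+O\Big(\frac{1+\nu}N\Big)\Big),\qquad
\frac{\beta(s)}{\theta(s)}=M_0-\frac{2\eta s}{3N}\Big(1+O\Big(\frac{1+s}N\Big)\Big).
$$

This proves (6.4) when $\nu/N$ is small.

For the remaining range we use compactness and the strict monotonicity of $m$. It suffices to prove that $\beta/\theta>m$ at $\varepsilon=0$, when both are evaluated at the same $t>0$. Put $\xi=1-\theta\cot\theta$ and $d=((\rho-1+\xi)^2+\theta^2)^{1/2}$. Then $\beta>\sin\beta=\theta/d$. Since $f'(v)\le\min(1,v)$, (6.5) gives

$$
f(d)\le\xi+\theta^2/2\le2t .
$$

Hence $m\le1/d<\beta/\theta$. ∎

By (a), (ii) and formula (A.1) of the Appendix, uniformly for bounded $\sigma$,

$$
N^{1/2}X\to\chi'(\sigma),\qquad N^{3/2}(G-M_0X)\to-\eta\chi(\sigma). \tag{6.6}
$$

### 6.3 Localization of the slow eigenvalues

**Lemma 6.2.** *Fix $K>0$. Suppose that $x(U)=1$ and $\operatorname{Re}p\ge-KN^{-3/2}$. Then $U\ne U_0$, $\sigma=O(1)$, and every root by which $U$ and $U_0$ differ is $-b+O(\sqrt N)$. The implied constants depend only on $K$ and $\rho$.*

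*Proof.* The measure $d\theta$ has mass at most $\pi$. By (6.1), $X$ is real and nonzero if $e^\sigma\in(-\infty,1]$, and $-\pi<\operatorname{Im}X<0$ otherwise. So $x(U_0)\ne1$, and $U\ne U_0$.

We next bound $\nu$ from above. If $\nu\ge TN$, then (6.3) gives $-\operatorname{Re}p\ge N\log2$. Let $1\le\nu\le TN$ and $m=m(\nu)$. By (i) and Lemma 6.1(b), the quantity $\log|1+u/a|+m\log|u|$ is a nondecreasing function of $|u|$ on the set of roots. Its sum over $U$ is therefore at least its sum over $U_0$. By (6.3),

$$
-\operatorname{Re}p\ge\operatorname{Re}(G-mX)=\frac1\pi\int_0^\infty\log|1-e^{\sigma-s}|\,\big(M(u(s))-m\big)\,d\theta(s).
$$

The logarithm differs from $(\nu-s)_+$ by at most $-\log(1-e^{-|\nu-s|})$. The term $(\nu-s)_+$ contributes

$$
\frac1\pi\int_0^\nu\big(\beta(s)-m\theta(s)\big)\,ds\ge\delta\nu^{5/2}N^{-3/2}.
$$

By Lemma 6.1, $|M(u(s))-m|\le C(s+\nu)/N$ and $\theta'(s)\le C\{(Ns)^{-1/2}+N^{-1}\}$ for all $s>0$. So the remainder is at most $C\nu^{1/2}N^{-3/2}$ in absolute value. Hence $\delta\nu^{5/2}-C\nu^{1/2}\le K$, and $\nu$ is bounded above.

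Suppose that $\nu<-1$. For $|r-b|\le\sqrt N$ we have $\Omega(-r)\ge-\frac12-o(1)$. So the annulus $\big||u|-b\big|\le\sqrt N$ contains no root. Since $U\ne U_0$, (6.3) gives $\operatorname{Re}X\ge(2-o(1))N^{-1/2}$. But (6.1) gives

$$
\operatorname{Re}X\le\frac1\pi\int_0^\infty e^{-s}d\theta(s)=\frac{1+o(1)}{\sqrt{2\pi N}},
$$

a contradiction. Thus $\sigma=O(1)$.

Now $\operatorname{Re}X=O(N^{-1/2})$ by (6.6), and the circle separating $U_0$ from the other roots has radius $b+O(1)$. By (6.3), every exchanged root $u$ has modulus $r=b+O(\sqrt N)$. For such a root,

$$
\nu\ge\Omega(-r)+\operatorname{Re}u+r=O(1)+\frac{|u+r|^2}{2r}.
$$

Hence $u=-b+O(\sqrt N)$. ∎

### 6.4 Proof of Theorem 1.4

Near $-b$, introduce the analytic coordinate $\kappa$ given by $\Omega=-\kappa^2/2$, with $u=-b+\sqrt N\kappa+O(1)$ for bounded $\kappa$. The domain $\mathcal D$ corresponds to $\operatorname{Re}\kappa>0$. The roots near $-b$ are thus $\kappa=\kappa_k$, which belong to $U_0$, and $\kappa=-\kappa_k$, which do not.

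Let $U_{I,J}$ be obtained from $U_0$ by removing the roots $\kappa_k$, $k\in J$, and adding the roots $-\kappa_k$, $k\in I$. Since $\log(-u/b)=-\kappa N^{-1/2}+O(N^{-1})$, (6.6) gives

$$
N^{1/2}\log x(U_{I,J})\longrightarrow\chi'(\sigma)-\sum_{k\in I}\kappa_k-\sum_{k\in J}\kappa_k=\chi_{I,J}'(\sigma), \tag{6.7}
$$

uniformly for bounded $\sigma$.

To evaluate $\operatorname{Re}p$, put $\phi(u)=\log\frac{u+a}{a-b}+M_0\log\frac{-u}b$. Then $d\phi/d\Omega=(1+M_0)/(u+b')$, and so

$$
\phi=\frac{1+M_0}{b'-b}\,\Omega+\frac{\eta\kappa^3}{3N^{3/2}}+O(N^{-2}).
$$

If $x(U_{I,J})=1$, then (6.3) gives

$$
-\operatorname{Re}p=\operatorname{Re}(G-M_0X)+\sum_{\rm added}\operatorname{Re}\phi-\sum_{\rm removed}\operatorname{Re}\phi .
$$

The terms containing $\operatorname{Re}\Omega=\nu$ cancel, because $|I|=|J|$. By (6.6),

$$
N^{3/2}\operatorname{Re}p=\eta\operatorname{Re}\chi_{I,J}(\sigma)+o(1). \tag{6.8}
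$$

*Upper bound.* Let $\sigma_0$ be a zero of $\chi'_{I,J}$ as in (1.8). By Lemma A.1, $\operatorname{Re}\sigma_0>6/5$ and $\chi'_{I,J}\not\equiv0$. The roots are simple for $\nu>0$, so $U_{I,J}$ continues analytically to a fixed disc about $\sigma_0$.

The convergence (6.7) is uniform on this disc. If $\sigma_0$ is real, this holds because on the lower half of the disc the continued set has the form $U_{I',J'}$, with $\sigma+2\pi i$ in place of $\sigma$. Hurwitz's theorem gives points $\sigma_N\to\sigma_0$ at which $x=1$. By Theorem 1.2 and (6.8), we conclude that

$$
\limsup_{N\to\infty}N^{3/2}\gamma(N,\rho N)\le\eta\gamma_* .
$$

*Lower bound.* Take any sequence of nonzero eigenvalues, with $N\to\infty$, for which $N^{3/2}\operatorname{Re}p$ is bounded. By Lemma 6.2, along a subsequence $U=U_{I,J}$ with fixed nonempty $I$ and $J$, and $\sigma$ converges. By (6.7), the limit is a zero of $\chi'_{I,J}$. By (6.8), the limit of $-N^{3/2}\operatorname{Re}p$ along this subsequence is at least $\eta\gamma_*$.

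The bounds $0<\gamma_*<\infty$ are proved in Lemma A.1. ∎

## 7 Concluding remarks and open problems

We have determined the transition probabilities, the spectrum and the long-time fluctuations of the system $M/D/N/N$. We have also found the asymptotics of its relaxation rate under overload.

The constant $\gamma_*$ is characterized by (1.8). The critical point with $I=\{0\}$, $J=\{-1\}$ and $\operatorname{Im}\sigma=\pi$ corresponds to the state studied in [10], and numerically it gives $-\chi_{I,J}\approx13.02$. We expect that it attains the infimum, but we have not proved this.

Theorem 1.4 concerns the exponential rate of convergence. A matching upper bound for the total variation mixing time, as proved for TASEP in [21], would require estimates on the eigenfunctions as well.

Our determinants use the fact that calls leave in the order in which they were accepted. This remains true when a finite waiting room is added. We do not know whether that system has a similar solution.

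## A The polylogarithm and the constant $\gamma_*$

Expansion of the logarithm and analytic continuation give

$$
\chi(\sigma)=\frac1\pi\int_0^\infty\log(1-e^{\sigma-s})\sqrt{2s}\,ds,\qquad \chi'(\sigma)=\frac1\pi\int_0^\infty\log(1-e^{\sigma-s})\frac{ds}{\sqrt{2s}}. \tag{A.1}
$$

For $|\sigma|<2\pi$, we have [17, Section 25.12]

$$
\chi'(\sigma)=\kappa_0-\frac1{\sqrt{2\pi}}\sum_{k\ge0}\zeta\big(\tfrac32-k\big)\frac{\sigma^k}{k!}. \tag{A.2}
$$

Here $\zeta(\frac32)=2.612\ldots$, $\zeta(\frac12)=-1.460\ldots$ and $\zeta(-\frac12)=-0.207\ldots$. For $k\ge3$, the functional equation of $\zeta$ gives

$$
\frac{|\zeta(\frac32-k)|}{k!}=\frac{2\sqrt\pi\,\Gamma(k-\frac12)\zeta(k-\frac12)}{(2\pi)^k\,k!}\le\frac{1.06}{(2\pi)^k}. \tag{A.3}
$$

**Lemma A.1.** *Every critical point in (1.8) satisfies $\operatorname{Re}\sigma>6/5$. Moreover, $0<\gamma_*<\infty$.*

*Proof.* Write $\sigma=\nu+iy$ with $0\le y\le\pi$, and put

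$$
\alpha_k=\operatorname{Re}\kappa_k=(|\sigma+2\pi ik|-\nu)^{1/2}.
$$

Then $\alpha_k\ge\alpha_0$, so at a critical point

$$
\operatorname{Re}\chi'(\sigma)\ge2\alpha_0\ge0. \tag{A.4}
$$

Let $\nu<0$. If $y\le\pi/3$, then $\operatorname{Re}\chi'<0$ by (A.1). If $y>\pi/3$, then $\alpha_0>1$, while $\operatorname{Re}\chi'\le(2\pi)^{-1/2}$. Both cases contradict (A.4).

Let $0\le\nu\le6/5$, so that $|\sigma|/2\pi<0.54$. The first three terms of the series in (A.2) have a sum with real part at least $0.70$. By (A.3), the remaining terms have a sum of modulus at most $0.37$. Hence $\operatorname{Re}\chi'<\alpha_0$, which again contradicts (A.4). This proves that $\nu>6/5$.

Since $\operatorname{Re}\kappa_k^2=-2\nu$, we have $\operatorname{Re}(\kappa_k^3/3+2\nu\kappa_k)=-\frac23\alpha_k^3\le0$. At a critical point, therefore,

$$
-\operatorname{Re}\chi_{I,J}=\operatorname{Re}(2\nu\chi'_{I,J}-\chi_{I,J})\ge\operatorname{Re}(2\nu\chi'-\chi)=\frac{\sqrt2}\pi\int_0^\infty(\nu-s)\log|1-e^{\sigma-s}|\frac{ds}{\sqrt s}.
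$$

Put $l(t)=\log|1-e^{-t+iy}|$. The last integral equals

$$
\frac{16}{15}\nu^{5/2}+\int_0^\nu t\,l(t)\Big(\frac1{\sqrt{\nu-t}}-\frac1{\sqrt{\nu+t}}\Big)dt-\int_\nu^\infty\frac{t\,l(t)}{\sqrt{\nu+t}}\,dt .
$$

We have $l(t)\le e^{-t}$ and $t\,l(t)\ge t\log(1-e^{-t})\ge-\frac12$. The latter bound follows by applying $-\log v\le(1-v)/\sqrt v$ to $v=e^{-t}$ and to $v=1-e^{-t}$. The integral is thus at least

$$
\frac{16}{15}\nu^{5/2}-(2-\sqrt2)\sqrt\nu-\frac{(1+\nu)e^{-\nu}}{\sqrt{2\nu}} .
$$

This expression is increasing for $\nu\ge6/5$ and exceeds $0.6$ at $\nu=6/5$. Hence $\gamma_*>0$.

Finally, take $I=\{0\}$, $J=\{-1\}$ and $y=\pi$. Then $\chi'_{I,J}=\chi'-2\alpha_0$ is real, and it tends to $\pm\infty$ as $\nu\to\pm\infty$. So a critical point exists, and $\gamma_*<\infty$. ∎

## References

[1] Baik J., Liu Z., Fluctuations of TASEP on a ring in relaxation time scale, *Comm. Pure Appl. Math.* **71** (2018), 747–813.

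[2] Brattain E., Do N., Saenz A., The completeness of the Bethe ansatz for the periodic ASEP, arXiv:1511.03762.

[3] Burke P.J., The overflow distribution for constant holding time, *Bell System Tech. J.* **50** (1971), 3195–3210.

[4] Daley D.J., van Leeuwaarden J.S.H., Nazarathy Y., BRAVO for many-server QED systems with finite buffers, *Adv. in Appl. Probab.* **47** (2015), 231–250.

[5] Davis J.L., Massey W.A., Whitt W., Sensitivity to the service-time distribution in the nonstationary Erlang loss model, *Management Sci.* **41** (1995), 1107–1116.

[6] Derrida B., Lebowitz J.L., Exact large deviation function in the asymmetric exclusion process, *Phys. Rev. Lett.* **80** (1998), 209–213.

[7] Erlang A.K., Solution of some problems in the theory of probabilities of significance in automatic telephone exchanges, *Elektroteknikeren* **13** (1917), 5–13.

[8] Fricker C., Robert P., Tibi D., On the rates of convergence of Erlang's model, *J. Appl. Probab.* **36** (1999), 1167–1184.

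[9] Gutkin E., Sutherland B., Completely integrable systems and groups generated by reflections, *Proc. Natl. Acad. Sci. USA* **76** (1979), 6057–6059.

[10] Gwa L.-H., Spohn H., Bethe solution for the dynamical-scaling exponent of the noisy Burgers equation, *Phys. Rev. A* **46** (1992), 844–854.

[11] Hörmander L., Generators for some rings of analytic functions, *Bull. Amer. Math. Soc.* **73** (1967), 943–949.

[12] Katori M., Determinantal martingales and noncolliding diffusion processes, *Stochastic Process. Appl.* **124** (2014), 3724–3768.

[13] Katori M., Elliptic determinantal processes and elliptic Dyson models, *SIGMA* **13** (2017), 079.

[14] Kelleher J.J., Taylor B.A., Finitely generated ideals in rings of analytic functions, *Math. Ann.* **193** (1971), 225–237.

[15] Knessl C., van Leeuwaarden J.S.H., Transient analysis of the Erlang A model, arXiv:1412.2982.

[16] Liu Y., Whitt W., Nearly periodic behavior in the overloaded $G/D/s+GI$ queue, *Stoch. Syst.* **1** (2011), 340–410.

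[17] Olver F.W.J., Lozier D.W., Boisvert R.F., Clark C.W. (Editors), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.

[18] Priezzhev V.B., Exact nonstationary probabilities in the asymmetric exclusion process on a ring, *Phys. Rev. Lett.* **91** (2003), 050601.

[19] Prolhac S., Spectrum of the totally asymmetric simple exclusion process on a periodic lattice – first excited states, *J. Phys. A* **47** (2014), 375001.

[20] Riordan J., *Stochastic Service Systems*, Wiley, New York, 1962.

[21] Schmid D., Sly A., Mixing times for the TASEP on the circle, arXiv:2203.11896.

[22] Schütz G.M., Exact solution of the master equation for the asymmetric exclusion process, *J. Stat. Phys.* **88** (1997), 427–445.

[23] Sevast'yanov B.A., An ergodic theorem for Markov processes and its application to telephone systems with refusals, *Theory Probab. Appl.* **2** (1957), 104–112.

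[24] Srikant R., Whitt W., Simulation run lengths to estimate blocking probabilities, *ACM Trans. Model. Comput. Simul.* **6** (1996), 7–52.

[25] van Doorn E.A., Zeifman A.I., On the speed of convergence to stationarity of the Erlang loss system, *Queueing Syst.* **63** (2009), 241–252.

[26] Warren J., Dyson's Brownian motions, intertwining and interlacing, *Electron. J. Probab.* **12** (2007), 573–590.
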